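# An efficient method of moments estimator of tail dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of moments estimator of a parametric stable tail dependence function is asymptotically normal, with a covariance matrix that depends on an auxiliary function. We determine the infimum of these matrices and construct a rank-based estimator that attains it at every parameter value, in every dimension. We show that the infimum is the semiparametric efficiency bound, so that it also applies to estimators not based on moments or ranks. Wherever it is continuous and invertible, the likelihood of the tail ranks in a fully parametric submodel is locally asymptotically normal, with its inverse as information matrix. No densities are assumed. For the two-point spectral measure the bound is explicit, and every fixed auxiliary function is strictly suboptimal. For a model with $r$ factors it has rank $r$, whatever the dimension.

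## 1. Introduction

Let $X$ be a random vector in $\mathbb R^d$ with distribution function $F$ and continuous margins $F_1,\dots,F_d$. Its extremal dependence is described by the *stable tail dependence function*

$$l(x)=\lim_{t\downarrow0}t^{-1}\mathbb P\{1-F_j(X_j)\le tx_j\text{ for some }j\},\qquad x\in[0,\infty)^d.\tag{1.1}$$

We assume that the limit exists and belongs to a family $\{l_\theta:\theta\in\Theta\}$, $\Theta\subset\mathbb R^p$. The margins are unknown.

For $d=2$, Einmahl, Krajina and Segers [10] estimate $\theta$ by solving $\int g\,l_\theta=\int g\,\hat l_n$. Here $g:[0,1]^d\to\mathbb R^p$ is chosen by the statistician, and $\hat l_n$ is the empirical version of (1.1), based on the $k$ highest ranks in each coordinate. Their main result, Theorem 4.2, gives asymptotic normality at rate $\sqrt k$ with a covariance matrix $V_g$. It does not require $l$ to be differentiable in $x$, and so covers factor models, which have no likelihood. The minimization of $V_g$ over $g$ is raised there and left open.

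The method was extended to arbitrary $d$ and to more than $p$ moments in [11]. Finitely many given integrals or values of $\hat l_n$ are weighted optimally in [8, 9]. Weak convergence of $\hat l_n$ without smoothness is proved in [4], and finite-sample linearizations of $\hat l_n$ and of the moment estimators in [3]. Optimal rates for estimating $l$ are known from [7]. These papers neither identify the smallest attainable covariance matrix nor construct an estimator attaining it.

We do both, and prove three statements.

1. The matrices $V_g$ have an infimum $V$, and a single estimator has asymptotic covariance $V$ at every $\theta$. This holds for the whole range of $k$ allowed in [10, 11].
2. At every $\theta$, the matrix $V$ is the lower bound in the convolution and local asymptotic minimax theorems. The competitors are arbitrary functions of the sample, and the model consists of the distributions whose bias at level $k/n$ is negligible.
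3. For estimators based on the tail ranks, the bound remains valid when the whole copula is parametric and there is no bias at all, provided that $V$ is continuous at $\theta$. This proviso cannot be removed.

Thus the method of moments loses no information. The third statement is the most delicate, since the exponent measures for different $\theta$ may be mutually singular. Its proof deforms the margins so as to bring these measures close in Hellinger distance.

Several ideas come from elsewhere. The estimator uses Tikhonov regularization of a continuum of moment conditions, due to Carrasco and Florens [5]; a ridge term also appears in the simulations of [9]. The Hilbert space description of the best linear estimator goes back to Parzen [14], and the link between optimal moments and efficiency, through multinomial approximation, to Chamberlain [6]. Local asymptotic normality of ranks is known for transformation models [2] and Gaussian copulas [12], and an efficient rank-based estimator for the latter is given in [15]. For a generalized Pareto model with known margins, see [1].

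Section 2 fixes notation, Section 3 defines the estimator and Section 4 contains the results. Sections 5 and 6 return to the two examples of [10]. The proofs are in Section 7.

## 2. Tail dependence

Let $X_1,\dots,X_n$ be a random sample from $F$ and put $U_{ij}=1-F_j(X_{ij})$. Write $Q=[0,1]^d$, $\mathbf 1=(1,\dots,1)$ and $e_j$ for the unit vectors. We use $\|\cdot\|$ for $L^2$ and operator norms, $\|\cdot\|_\infty$ for the supremum norm, and $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms. Define

$$A(x)=\{u\in[0,\infty]^d:u_j\le x_j\text{ for some }j\},\qquad l_{F,t}(x)=t^{-1}\mathbb P\{U_1\in A(tx)\}.$$

The following facts can be found in [11], Section 2. There is an *exponent measure* $\Lambda$ on $[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$ with

$$\Lambda(A(x))=l(x),\qquad \Lambda(tA)=t\Lambda(A),\qquad\Lambda\{u_j\le t\}=t.$$

The function $l$ is convex and homogeneous of order one. Its right-hand partial derivatives $\partial_jl$ lie in $[0,1]$. At almost every $x$ it is differentiable, and there $\sum_jx_j\partial_jl(x)=l(x)$. Both $l$ and $l_{F,t}$ are nondecreasing and 1-Lipschitz for $|\cdot|_1$. We also have

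$$\Lambda(A(x)\cap A(y))=l(x)+l(y)-l(x\vee y).\tag{2.1}$$

Two kinds of copula with a given $l$ will be used. We say that $F$ has a *Pareto copula* if $\mathbb P\{U_1\in A(x)\}=l(x)$ on $[0,1/d]^d$. To construct one, restrict $\Lambda$ to $A(\mathbf 1/d)$, put the missing mass at infinity, and replace each coordinate exceeding $1/d$ by an independent uniform variable on $(1/d,1)$.

We say that $F$ has the *extreme value copula* if $(-\log(1-U_{1j}))_j$ is distributed as the componentwise minimum of a Poisson process with intensity $\Lambda$. In that case $l_{F,t}-l=O(t)$ on $Q$, uniformly in $l$.

## 3. Estimation

Throughout, $k=k_n\to\infty$ and $k/n\to0$, and the model satisfies:

(M1) $\Theta$ is open, and $\theta\mapsto l_\theta$ is a homeomorphism onto its image in $L^2(Q)$;

(M2) this map is continuously differentiable, with injective derivative $\dot l_\theta:\mathbb R^p\to L^2(Q)$.

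We identify $\dot l_\theta$ with a row vector of functions. Condition (M1) follows from the identifiability condition of [10]. Condition (M2) is stronger than differentiability of $\theta\mapsto\int gl_\theta$ for a single $g$, which is assumed there; we need it in order to vary $g$. It imposes no smoothness in $x$.

Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. As in [10, 11], put

$$\hat l_n(x)=\frac1k\sum_{i=1}^n1\{R_{ij}>n+\tfrac12-kx_j\text{ for some }j\},\qquad x\in Q.$$

This is a function of the *tail ranks* $\mathcal R_n=(R_{ij}\vee(n-k))_{i,j}$.

Let $L^2(\Lambda_\theta)$ refer to the restriction of $\Lambda_\theta$ to $A(\mathbf 1)$. Define

$$f_{\theta,x}=1_{A(x)}-\sum_{j=1}^d\partial_jl_\theta(x)1_{A(x_je_j)},\qquad (T_\theta s)(x)=\int f_{\theta,x}\,s\,d\Lambda_\theta.\tag{3.1}$$

Then $T_\theta:L^2(\Lambda_\theta)\to L^2(Q)$ is bounded, uniformly in $\theta$. The operator $K_\theta=T_\theta T_\theta^*$ has kernel $\int f_{\theta,x}f_{\theta,y}\,d\Lambda_\theta$, which is explicit by (2.1). It is the covariance operator of the limit process $B$ in [10, 11]. For $\varepsilon>0$, put

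$$V_\varepsilon(\theta)=\{\dot l_\theta^*(K_\theta+\varepsilon)^{-1}\dot l_\theta\}^{-1},\qquad\Gamma_\varepsilon(\theta)=V_\varepsilon(\theta)\,\dot l_\theta^*(K_\theta+\varepsilon)^{-1}.$$

The operator $\Gamma_\varepsilon(\theta)$ is integration against a function $g_{\varepsilon,\theta}\in L^2(Q)^p$.

Let $\tilde\theta_n$ be a function of $\hat l_n$ that minimizes $\|\hat l_n-l_\theta\|$ over $\Theta$ to within $1/k$. Our estimator is one Newton step for the moment equations with an estimated auxiliary function:

$$\hat\theta_n=\tilde\theta_n+\int_Qg_{\varepsilon_n,\tilde\theta_n}(x)\{\hat l_n(x)-l_{\tilde\theta_n}(x)\}\,dx.\tag{3.2}$$

To specify $\varepsilon_n$, let $\gamma=1/(2d+4)$ and $\omega_n(\theta_0)=\sup\{\|\dot l_\theta-\dot l_{\theta_0}\|:|\theta-\theta_0|\le k^{-1/3}\}$. We require

$$\varepsilon_n\to0,\qquad k^{-\gamma}+\omega_n(\theta_0)=o(\varepsilon_n^3)\quad\text{for every }\theta_0\in\Theta.\tag{3.3}$$

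Since $\omega_n\to0$ uniformly on compact sets, a diagonal argument gives such a sequence, depending only on the model and on $k$. Any larger null sequence also qualifies. If $\theta\mapsto\dot l_\theta$ is locally Hölder continuous, one can take $\varepsilon_n=1/\log k$.

## 4. Results

Fix $\theta$ and drop it from the notation. Call $g:Q\to\mathbb R^p$ *admissible* if $g$ and $g\dot l$ are integrable and $D_g=\int g\dot l$ is invertible. The covariance matrix of [10] is

$$V_g=\int\psi_g\psi_g^\top d\Lambda,\qquad\psi_g(u)=D_g^{-1}\int_Qg(x)f_x(u)\,dx.$$

The M-estimators of [11], with or without a weight matrix, have covariance matrices of the same form. Define the *information* in direction $h\in\mathbb R^p$ by

$$I(h)=\min\{\|s\|^2:s\in L^2(\Lambda),\ Ts=\dot lh\},\qquad\min\emptyset=\infty.\tag{4.1}$$

**Proposition 4.1 (Optimal covariance).** *As $\varepsilon\downarrow0$, $V_\varepsilon$ decreases to a positive semidefinite matrix $V$, and $\psi_{g_\varepsilon}$ converges in $L^2(\Lambda)^p$ to a function $\psi$ with $\int\psi\psi^\top d\Lambda=V$. Moreover:*

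(i) *for every admissible $g$,*
$$V_g=V+\int(\psi_g-\psi)(\psi_g-\psi)^\top d\Lambda;$$

(ii) *$I(h)<\infty$ if and only if $h\in\operatorname{ran}V$, and $I(Vc)=c^\top Vc$, with unique minimizer $s=c^\top\psi$.*

So $V=V(\theta)$ is the infimum of the $V_g$ in the positive semidefinite order. We measure bias by

$$\beta_n(F,\theta)=\sqrt k\,\|l_{F,k/n}-l_\theta\|.$$

**Theorem 4.2 (Asymptotic normality).** *Assume (M1), (M2) and (3.3). Let $\theta_0\in\Theta$ and $\theta_n=\theta_0+O(k^{-1/2})$. Let the $n$th sample come from a distribution $F^{(n)}$ with continuous margins such that*

$$\beta_n(F^{(n)},\theta_n)^2=O(\varepsilon_n).\tag{4.2}$$

*Then*

$$\sqrt k(\hat\theta_n-\theta_n)\xrightarrow{d}N(0,V(\theta_0)),\qquad V_{\varepsilon_n}(\tilde\theta_n)\xrightarrow{\mathbb P}V(\theta_0).$$

In [10, 11], $F$ is fixed, $\|l_{F,t}-l\|_\infty=O(t^\alpha)$ and $k=o(n^{2\alpha/(1+2\alpha)})$. Then (4.2) holds as soon as $\varepsilon_n\ge k(k/n)^{2\alpha}$, and the right-hand side tends to zero. So every such $k$ is covered. If $k=O(n^\zeta)$ with $\zeta<2\alpha/(1+2\alpha)$, then $\varepsilon_n\ge1/\log k$ suffices for (4.2). When $V(\theta_0)$ is invertible, the theorem gives the usual $\chi^2_p$ confidence regions.

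We turn to lower bounds. Write $V=V(\theta_0)$ and let $V^+$ be its Moore–Penrose inverse. For $h\in\operatorname{ran}V$, let $P_{n,h}$ be the law of the sample, or of its tail ranks, under a distribution with tail parameter $\theta_{n,h}$, where $\theta_{n,0}=\theta_0$. Suppose that Theorem 4.2 applies under $P_{n,0}$. We call the family *least favourable* if, for each $h$, $\sqrt k(\theta_{n,h}-\theta_0)\to h$ and, under $P_{n,0}$,

$$\log\frac{dP_{n,h}}{dP_{n,0}}=h^\top V^+\sqrt k(\hat\theta_n-\theta_0)-\frac12h^\top V^+h+o_{\mathbb P}(1).\tag{4.3}$$

The next two theorems also assume (M1), (M2) and (3.3).

**Theorem 4.3 (Full sample).** *Let $\theta_0\in\Theta$ be arbitrary. Let $F$ have stable tail dependence function $l_{\theta_0}$ and satisfy $\beta_n(F,\theta_0)^2=O(\varepsilon_n)$. For $h\in\operatorname{ran}V$, put $\theta_{n,h}=\theta_0+h/\sqrt k$. There are distributions $F_{n,h}$ with continuous margins and stable tail dependence function $l_{\theta_{n,h}}$ such that $F_{n,0}=F$, $\beta_n(F_{n,h},\theta_{n,h})\to0$, and the family $(F_{n,h}^{\otimes n})$ is least favourable.*

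These alternatives use the freedom to have a small bias. For tail ranks, that freedom is not needed.

**Theorem 4.4 (Rank likelihood).** *Let $\Pi_{n,\theta}$ be the law of $\mathcal R_n$ under a Pareto copula with stable tail dependence function $l_\theta$. If $V(\cdot)$ is continuous at $\theta_0$, there are $\theta_{n,h}$ such that $(\Pi_{n,\theta_{n,h}})$ is least favourable. If, in addition, $V$ is invertible, then (4.3) holds along every sequence with $\sqrt k(\theta_{n,h}-\theta_0)\to h$. The same is true for the extreme value copulas, provided that $k^3/n^2=O(\varepsilon_n)$.*

As a pointwise limit of the continuous functions $V_\varepsilon$, the map $V(\cdot)$ is always continuous on a dense $G_\delta$ set. In both examples of [10] it is continuous and invertible everywhere. Remark 5.3 shows that the continuity assumption cannot be dropped.

**Corollary 4.5 (Efficiency).** *Let $\check\theta_n$ be any estimator based on the sample, in the setting of Theorem 4.3, or on the tail ranks, in the setting of Theorem 4.4.*

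(i) *If $\sqrt k(\check\theta_n-\theta_{n,h})$ has the same limit law under $P_{n,h}$ for all $h$, then this law is the convolution of $N(0,V)$ with a probability measure.*

(ii) *If $w:\mathbb R^p\to[0,\infty)$ has closed, convex and symmetric sublevel sets, then*
$$\sup_{H\subset\operatorname{ran}V\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\ \mathbb E_{n,h}\,w\big(\sqrt k(\check\theta_n-\theta_{n,h})\big)\ge\int w\,dN(0,V).$$

*For $\hat\theta_n$, the limit law is $N(0,V)$ for all $h$, and equality holds in (ii) for bounded continuous $w$.*

All these statements concern a given sequence $k$. We do not address its choice.

## 5. Example 1: Discrete spectral measures

The model with $r\ge2$ factors is

$$l_b(x)=\sum_{i=1}^r\max_jb_{ij}x_j,\qquad b_{ij}>0,\quad\sum_ib_{ij}=1.$$

We assume that for all $j\ne j'$ the $r$ ratios $b_{ij}/b_{ij'}$ are distinct, and we order the rows by decreasing $b_{i1}/b_{i2}$. The parameter has dimension $d(r-1)$. Directions $h$ are $r\times d$ matrices with zero column sums.

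**Proposition 5.1.** *This model satisfies (M1) and (M2), and $b\mapsto\dot l_b$ is locally Hölder continuous. A direction $h$ lies in $\operatorname{ran}V(b)$ if and only if*

$$h_{ij}/b_{ij}=\kappa\log b_{ij}+\mu_i+\tau_j\tag{5.1}$$

*for some real $\kappa,\mu_i,\tau_j$. In particular, $V(b)$ has rank $r$.*

Hence $d(r-1)-r$ independent linear combinations of $\hat b_n-b$ are $o_{\mathbb P}(k^{-1/2})$. The only case of full rank is $d=r=2$, the two-point model of [10]. In that case write $p_j=b_{1j}$, $q_j=1-p_j$ and $\delta=p_1-p_2>0$.

**Proposition 5.2.** *In the two-point model with parameter $(p_1,p_2)$,*

$$V=\begin{pmatrix}p_1q_1(1-\delta p_2/q_2)&(1+\delta)q_1p_2\\(1+\delta)q_1p_2&p_2q_2(1-\delta q_1/p_1)\end{pmatrix}.$$

*For every admissible $g$, the matrix $V_g-V$ is positive definite. The same holds if integration against $g$ is replaced, as in [9], by a linear combination of values at finitely many points of $Q$ where $l$ is differentiable.*

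So no optimal $g$ exists in this model, and (3.2) strictly improves on each of these estimators, in every direction and at every parameter value. For instance, let $p_1+p_2=1$ and consider the tail dependence coefficient $\chi=2-l(1,1)=1-\delta$. Its efficient variance is $\chi(1-\chi)^2$, against $\chi(1-\chi)(1-\chi/2)$ for the nonparametric estimator.

**Remark 5.3.** Take a factor model with $d(r-1)>r$, with Pareto copulas. Fix $b$ and unit vectors $h\in\operatorname{ran}V(b)$ and $c\in\ker V(b)$. By Theorem 4.2 and a diagonal argument, there are positive $\delta_n\to0$ such that $c^\top(\hat b_n-b_n)=o_{\mathbb P}(\delta_n/\sqrt k)$ under every sequence $b_n=b+O(k^{-1/2})$.

Choose an increasing $C^1$ bijection $\phi$ of $\mathbb R$ with $\phi(0)=\phi'(0)=0$ and $\phi'(t)\ge\delta_n$ whenever $|t|\ge1/k_n$. The submodel $t\mapsto b+th+\phi(t)c$, for small $|t|$, satisfies (M1) and (M2). It has finite information at $0$, so its optimal variance there is positive. Yet $\check t_n=\phi^{-1}(c^\top(\hat b_n-b))$ satisfies $|\check t_n-t_n|\le2/k+o_{\mathbb P}(k^{-1/2})$ under every $t_n=O(k^{-1/2})$. So the conclusion of Corollary 4.5(i), and hence that of Theorem 4.4, fails at $t=0$.

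## 6. Example 2: Elliptical and logistic models

In smooth models, $V^{-1}$ is the classical efficient information of the censored likelihood [13]. Let $\bar\Lambda_\theta$ be the image of $\Lambda_\theta|_{A(\mathbf 1)}$ under $u\mapsto u\wedge\mathbf 1$. Write $J=J(u)=\{j:u_j<1\}$ and $\partial_J=\prod_{j\in J}\partial_j$. If $l_\theta$ is smooth, then $\bar\Lambda_\theta$ has density $|\partial_Jl_\theta(u)|$ with respect to Lebesgue measure on the face indexed by $J\neq\emptyset$.

Let $\mathcal A$ be the set of $a=(a_1,\dots,a_d)$ with $a_j$ absolutely continuous on $[0,1]$, $a_j(0)=0$ and $a_j'\in L^2$. When the parameter moves in direction $h$ and the margins in direction $a$, the score is

$$\sigma_{\theta,h,a}(u)=h^\top\nabla_\theta\log|\partial_Jl_\theta(u)|+\sum_{j\in J}a_j'(u_j)+\sum_{j=1}^da_j(u_j)\,\partial_j\log|\partial_Jl_\theta(u)|.$$

**Proposition 6.1.** *In addition to (M1) and (M2), let $l_\theta(x)$ be smooth on $\Theta\times(0,\infty)^d$. Suppose that for every nonempty $J$, $\partial_Jl_\theta$ has no zeros and, on $(0,1]^d$ and locally uniformly in $\theta$,*

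$$\big|x_j\partial_j\log|\partial_Jl_\theta|\big|\le C,\qquad\big|\nabla_\theta\log|\partial_Jl_\theta|\big|\le C\Big(1+\sum_j|\log x_j|\Big).\tag{6.1}$$

*Then $V(\cdot)$ is invertible and continuous, and*

$$h^\top V(\theta)^{-1}h=\min_{a\in\mathcal A}\int\sigma_{\theta,h,a}^2\,d\bar\Lambda_\theta.$$

Consider the parallel elliptical model of [10], Section 6, with parameter $\nu>0$. It is symmetric, and with $c_\nu=\int_{-\pi/2}^{\pi/2}\cos^\nu t\,dt$ and $\phi=\arctan\{(x_1/x_2)^{1/\nu}\}$,

$$\partial_1l_\nu=1-\frac1{c_\nu}\int_\phi^{\pi/2}\cos^\nu t\,dt,\qquad-\partial_1\partial_2l_\nu=\frac{(x_1x_2)^{1/\nu}}{\nu c_\nu(x_1^{2/\nu}+x_2^{2/\nu})^{1+\nu/2}}.$$

These formulas give (6.1). For $J=\{1\}$, use $\partial_1l_\nu\ge1/2$ and $x_1\partial_1^2l_\nu=-x_2\partial_1\partial_2l_\nu\le1/(\nu c_\nu)$.

The logistic model $l_\theta(x)=(\sum_jx_j^{1/\theta})^\theta$, $0<\theta<1$, satisfies (6.1) in every dimension, since $|\partial_Jl_\theta|$ is a positive multiple of $\prod_{j\in J}x_j^{1/\theta-1}(\sum_jx_j^{1/\theta})^{\theta-|J|}$.

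In both models $\dot l$ is bounded on $Q$, locally uniformly in the parameter, and $l(\mathbf 1)$ has a strictly positive derivative. So (M1) and (M2) hold, and all results of Section 4 apply at every parameter value.

## 7. Proofs

For $s\in L^2(\Lambda_\theta)$ we write $S(x)=\int_{A(x)}s\,d\Lambda_\theta$ and $a_j(t)=S(te_j)$. Then

$$T_\theta s(x)=S(x)-\sum_ja_j(x_j)\partial_jl_\theta(x),\qquad|S(x)-S(x')|\le\|s\|\,|x-x'|_1^{1/2}.\tag{7.1}$$

**Proof of Proposition 4.1.** Monotonicity of $V_\varepsilon$ is clear. Note that $\Gamma_\varepsilon\dot l$ is the identity and $(K+\varepsilon)\Gamma_\varepsilon^*=\dot lV_\varepsilon$. Hence, for $\varepsilon'>0$,

$$\Gamma_\varepsilon(K+\varepsilon')\Gamma_\varepsilon^*-V_{\varepsilon'}=(\Gamma_\varepsilon-\Gamma_{\varepsilon'})(K+\varepsilon')(\Gamma_\varepsilon-\Gamma_{\varepsilon'})^*\ge0.$$

Letting $\varepsilon'\downarrow0$ gives $V\le\Gamma_\varepsilon K\Gamma_\varepsilon^*=V_\varepsilon-\varepsilon\Gamma_\varepsilon\Gamma_\varepsilon^*$. Therefore

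$$\Gamma_\varepsilon K\Gamma_\varepsilon^*\to V,\qquad\|\Gamma_\varepsilon\|=o(\varepsilon^{-1/2}).\tag{7.2}$$

Fix $c$ and put $s_\varepsilon=c^\top\psi_{g_\varepsilon}=T^*\Gamma_\varepsilon^*c$. By (7.2), $\|s_\varepsilon\|^2\to c^\top Vc$ and $Ts_\varepsilon=\dot lV_\varepsilon c-\varepsilon\Gamma_\varepsilon^*c\to\dot lVc$. Whenever $Ts=\dot lh$, we have $\langle s_\varepsilon,s\rangle=c^\top h$. So every weak limit point $s_0$ of $s_\varepsilon$ satisfies

$$Ts_0=\dot lVc,\qquad\langle s_0,s\rangle=c^\top h\quad\text{whenever }Ts=\dot lh.\tag{7.3}$$

Any two limit points, equal or not, thus have inner product $c^\top Vc$. Hence the limit point is unique and the convergence is strong. This defines $\psi$, with $s_0=c^\top\psi$.

By (7.3) and the Cauchy–Schwarz inequality, $s_0$ is the unique minimizer in (4.1) for $h=Vc$. If $I(h)<\infty$ and $Vc=0$, then $s_0=0$ and so $c^\top h=0$. This proves (ii). Finally, Fubini's theorem gives $\int\psi_g\psi^\top d\Lambda=D_g^{-1}\int g\dot lV=V$, which proves (i). $\square$

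**Lemma 7.1.** *There is a constant $C=C(d)$ such that $\|v\|_\infty\le C\|v\|^{4\gamma}$ for every difference $v$ of two 1-Lipschitz functions $Q\to[0,d]$, and*

$$\sum_j\|\partial_jl_\theta-\partial_jl_{\theta'}\|+\|K_\theta-K_{\theta'}\|\le C\|l_\theta-l_{\theta'}\|^{2\gamma}.$$

**Proof.** We have $|v|\ge\|v\|_\infty/2$ on a subcube of side $\|v\|_\infty/(4d)$. This gives the first bound, as $4\gamma=2/(d+2)$.

Now let $v=l_\theta-l_{\theta'}$. Along the $j$th coordinate, $\partial_jv$ is bounded by 1 and, by convexity, has variation at most 2. Integration by parts yields $\|\partial_jv\|^2\le4\|v\|_\infty$. By (2.1), the $L^2(Q^2)$ distance between the kernels of $K_\theta$ and $K_{\theta'}$ is at most $C(\|v\|_\infty+\sum_j\|\partial_jv\|)$. $\square$

In the setting of Theorem 4.2, write $\beta_n=\beta_n(F^{(n)},\theta_n)$, $l_n=l_{F^{(n)},k/n}$, $f_x=f_{\theta_0,x}$ and $Y_i=nU_i/k$. Define

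$$N_n(x)=\frac1k\sum_i1_{A(x)}(Y_i),\qquad v_n=\sqrt k(N_n-l_n),\qquad B_n(x)=\frac1{\sqrt k}\sum_i\{f_x(Y_i)-\mathbb Ef_x(Y_i)\}.$$

By Lemma 7.1, $\|l_n-l_{\theta_n}\|_\infty$ and $\|l_n-l_{\theta_0}\|_\infty$ are $O(k^{-2\gamma})$. By (2.1) and Euler's identity, it follows that

$$\frac nk\mathbb P\{Y_1\in A(x)\cap A(y)\}=\Lambda_{\theta_0}(A(x)\cap A(y))+O(k^{-2\gamma}),\qquad\frac nk\mathbb Ef_x(Y_1)=O(k^{-2\gamma}),\tag{7.4}$$

uniformly in $x,y\in Q$, the second for almost all $x$.

**Lemma 7.2.** $\|\sqrt k(\hat l_n-l_{\theta_n})-B_n\|=O_{\mathbb P}(\beta_n+k^{-\gamma})$.

**Proof.** Put $l=l_{\theta_n}$ and $\eta=k^{-1/2}\log k$. The increment $v_n(x)-v_n(x')$ is a sum of independent centred variables bounded by $2/\sqrt k$, and its variance is at most $|x-x'|_1$. Apply Bernstein's inequality to all pairs in the grid of mesh $1/k$ in $[0,2]^d$, and use the monotonicity of $N_n$ and $l_n$ between grid points. This gives, on $[0,2]^d$,

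$$\sup|v_n|=O_{\mathbb P}(\sqrt{\log k}),\qquad\sup_{|x-x'|_1\le\eta}|v_n(x)-v_n(x')|=O_{\mathbb P}(k^{-1/4}\log k).\tag{7.5}$$

Let $\xi_j(t)$ be the $\lceil kt-1/2\rceil$th smallest of $Y_{1j},\dots,Y_{nj}$, the zeroth being 0, and put $\xi(x)=(\xi_j(x_j))_j$. Almost surely, $\hat l_n=N_n\circ\xi$ and $N_n(\xi_j(t)e_j)=t+O(1/k)$. With probability tending to one, $\xi_j(1)\le2$, and then $\sqrt k(\xi_j(t)-t)=-v_n(\xi_j(t)e_j)+O(k^{-1/2})$. By (7.5), we may therefore assume that $\sup_Q|\xi(x)-x|_1\le\eta$, and

$$\sqrt k(\xi_j(t)-t)=-v_n(te_j)+O_{\mathbb P}(k^{-1/4}\log k)\quad\text{uniformly in }t\in[0,1].\tag{7.6}$$

Let $Q_\eta=[\eta,1-\eta]^d$. Both $\sqrt k(\hat l_n-l_n)$ and $B_n$ are uniformly $O_{\mathbb P}(\log k)$. So $Q\setminus Q_\eta$ contributes at most $\beta_n+O_{\mathbb P}(\eta^{1/2}\log k)$ to the norm. On $Q_\eta$, write

$$\sqrt k(\hat l_n-l)=v_n\circ\xi+\sqrt k(l\circ\xi-l)+\sqrt k(l_n-l)\circ\xi.$$

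The first term is $v_n+O_{\mathbb P}(k^{-1/4}\log k)$.

*Second term.* Let $l$ be differentiable at $x$ and $|w|_1\le\eta$. A convex function on an $\ell^1$ ball is maximal at a vertex, so

$$0\le l(x+w)-l(x)-\nabla l(x)^\top w\le D(x):=\sum_j\{l(x+\eta e_j)-2l(x)+l(x-\eta e_j)\}.$$

Here $D\le d\eta$, and telescoping gives $\int_{Q_\eta}D\le d\eta^2$. Hence $\sqrt kD$ has norm at most $dk^{-1/4}(\log k)^{3/2}$ on $Q_\eta$. By (7.6), Lemma 7.1 and $\mathbb Ev_n(x_je_j)^2\le1$, the second term equals $-\sum_j\partial_jl_{\theta_0}(x)v_n(x_je_j)$ up to $O_{\mathbb P}(k^{-\gamma})$ in norm.

*Third term.* Put $G=k(l_n-l)^21_Q$. The squared norm of this term is at most $k^{-d}\sum G(Y_{i_11},\dots,Y_{i_dd})$, where $i_j$ runs through the indices of the $k$ smallest values in coordinate $j$. At most $d^2k^{d-1}$ of these tuples have a repeated index, and they contribute at most $d^2\|l_n-l\|_\infty^2$. Bound the remaining sum by the sum over all tuples of distinct indices in $\{1,\dots,n\}$. For each such tuple, the arguments of $G$ are independent and uniform on $[0,n/k]$. The expected contribution is thus at most $k^{-d}n^d(k/n)^d\int G=\beta_n^2$. $\square$

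**Proof of Theorem 4.2.** By (7.4), $\|B_n\|=O_{\mathbb P}(1)$. Lemma 7.2 then gives

$$\|l_{\tilde\theta_n}-l_{\theta_0}\|\le2\|\hat l_n-l_{\theta_0}\|+1/k=O_{\mathbb P}(k^{-1/2}).$$

By (M1), $\tilde\theta_n$ is consistent, and by (M2), $\tilde\theta_n-\theta_0=O_{\mathbb P}(k^{-1/2})$.

For $\varepsilon\le1$ we have $V_\varepsilon(\theta)^{-1}\ge\dot l_\theta^*\dot l_\theta/(\|K_\theta\|+1)$, so $V_\varepsilon(\theta)$ is uniformly bounded near $\theta_0$. Apply the identity $L^{-1}-M^{-1}=L^{-1}(M-L)M^{-1}$, first to $K+\varepsilon$ and then to $V_\varepsilon^{-1}$. For $\theta$ near $\theta_0$, this gives

$$\|V_\varepsilon(\theta)-V_\varepsilon(\theta_0)\|+\|\Gamma_\varepsilon(\theta)-\Gamma_\varepsilon(\theta_0)\|\le C\varepsilon^{-3}\big(\|K_\theta-K_{\theta_0}\|+\|\dot l_\theta-\dot l_{\theta_0}\|\big).$$

At $\theta=\tilde\theta_n$ and $\varepsilon=\varepsilon_n$, the right-hand side is $o_{\mathbb P}(1)$, by Lemma 7.1 and (3.3). This proves the second assertion.

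Write $\Gamma_n=\Gamma_{\varepsilon_n}(\theta_0)$ and $\tilde\Gamma_n=\Gamma_{\varepsilon_n}(\tilde\theta_n)$. Since $\tilde\Gamma_n\dot l_{\tilde\theta_n}$ is the identity,

$$\hat\theta_n-\theta_n=\tilde\Gamma_n(\hat l_n-l_{\theta_n})+\tilde\Gamma_n\{l_{\theta_n}-l_{\tilde\theta_n}-\dot l_{\tilde\theta_n}(\theta_n-\tilde\theta_n)\}.$$

The function in braces has norm $O_{\mathbb P}(\omega_n(\theta_0)/\sqrt k)$. Moreover, $\|\tilde\Gamma_n\|=o_{\mathbb P}(\varepsilon_n^{-1/2})$ by (7.2), and $\beta_n+k^{-\gamma}+\omega_n(\theta_0)=O(\varepsilon_n^{1/2})$. Lemma 7.2 therefore yields

$$\sqrt k(\hat\theta_n-\theta_n)=\Gamma_nB_n+o_{\mathbb P}(1).\tag{7.7}$$

The vector $\Gamma_nB_n$ is a sum of independent centred vectors bounded by $C(k\varepsilon_n)^{-1/2}\to0$. By (7.4), its covariance matrix is $\Gamma_nK_{\theta_0}\Gamma_n^*+O(k^{-2\gamma}/\varepsilon_n)$, which tends to $V(\theta_0)$. Lindeberg's theorem completes the proof. $\square$

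**Proof of Theorem 4.3.** Let $h=Vc\ne0$, $l=l_{\theta_0}$ and $s=c^\top\psi$. The function $s_n(u)=\int_Q(\Gamma_n^*c)(x)f_x(u)\,dx$ is defined everywhere and is uniformly $o(\varepsilon_n^{-1/2})$. It converges to $s$ in $L^2(\Lambda_{\theta_0})$. Let $P$ be the law of $Y_1$, and put

$$\bar s_n=s_n-\mathbb Es_n(Y_1),\qquad d\tilde P=(1+k^{-1/2}\bar s_n)\,dP.$$

The variables $\zeta_i=k^{-1/2}\bar s_n(Y_i)$ are uniformly $o(1)$, their sum is $c^\top\Gamma_nB_n$, and $n\mathbb E\zeta_1^2\to c^\top Vc$. So $\sum_i\zeta_i^2\to c^\top Vc$ in probability. Expanding $\sum_i\log(1+\zeta_i)$ and using (7.7) gives (4.3) for $\tilde P^{\otimes n}$.

*The bias of $\tilde P$.* Put $S_n(y)=(n/k)\int_{A(y)}\bar s_n\,dP$. By (7.4), $S_n\to S$ uniformly on $Q$. Also, $S_n$ has Lipschitz constant $o(\sqrt k)$. On $[0,2]$, the $j$th marginal distribution function of $\tilde P$, multiplied by $n/k$, is $M_j(t)=t+k^{-1/2}S_n(te_j)$. Its slope tends to 1 uniformly. Hence $y(x)=(M_j^{-1}(x_j))_j$ satisfies $\sqrt k(y_j-x_j)\to-a_j(x_j)$ uniformly on $Q$.

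The analogue of $l_n$ for $\tilde P$ is $\tilde l_n(x)=l_n(y)+k^{-1/2}S_n(y)$. Thus

$$\sqrt k(\tilde l_n-l)(x)=S_n(y)+\sqrt k\{l(y)-l(x)\}+\sqrt k(l_n-l)(y).$$

By (7.1) and (7.3), the sum of the first two terms converges boundedly and almost everywhere to $Ts=\dot lh$. On $\{x:y(x)\in Q\}$, the third term has norm $O(\beta_n)$, by a change of variables. The rest of $Q$ has measure tending to zero, and there the third term is $\sqrt k(l_n-l)(x)+O(1)$. By (M2), we conclude that $\sqrt k\|\tilde l_n-l_{\theta_{n,h}}\|\to0$.

*The far tail.* Let $A=A(k^{-2}\mathbf 1)$, so that $\tilde P(A)=O(1/(nk))$. Keep this mass, but replace the conditional law given $A$ by that of $Y_1$ under a Pareto copula with function $l_{\theta_{n,h}}$. The new law has continuous margins. For small $x$, it gives $A(x)$ a mass proportional to $l_{\theta_{n,h}}(x)$, so its stable tail dependence function is $l_{\theta_{n,h}}$.

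This modification changes the copula by $O(1/(nk))$ uniformly, and hence $\tilde l_n$ by $O(k^{-2})$. It changes the law of the sample by $O(1/k)$ in total variation. So the bias bound and (4.3) persist. Transforming back by the strictly monotone maps $y_j\mapsto F_j^{-1}(1-ky_j/n)$ defines $F_{n,h}$. $\square$

For Theorem 4.4 we discretize. A *grid* $y$ consists of numbers $0=y_{j0}\le y_{j1}\le\dots\le y_{jm}<\infty$ for each $j$. It divides the $j$th axis into the intervals $(y_{j,i-1},y_{ji}]$ and $(y_{jm},\infty]$. A *cell* is a product of such intervals, at least one of them bounded. Let $\pi(\theta,y)$ be the vector of the $\Lambda_\theta$-masses of the cells.

By inclusion–exclusion, the indicator of a cell is a signed sum of at most $2^d$ indicators $1_{A(x)}$, with $x$ a grid point. Its mass is the same signed sum of values $l_\theta(x)$. In particular, $\pi$ is continuous. Square roots of vectors are taken componentwise.

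The key step is that the grid can be moved along with $\theta$ so that the cell masses change no faster than the information allows, however fine the grid.

**Lemma 7.3.** *Let $\lambda>1$ and $\kappa,\tau>0$ satisfy $\lambda\kappa\tau<\lambda-1$, and let $H\subset\mathbb R^p$ be nonempty, compact and convex. Suppose that every $\theta\in\theta_0+tH$, $0\le t\le\tau$, lies in $\Theta$ and satisfies $I_\theta(h)\le\kappa^2$ for some $h\in H$. Then for every grid $y^0$ with entries at most $\lambda$, there are $\theta\in\theta_0+\tau H$ and a grid $y$ with entries at most $\lambda^2$ such that*

$$\big|\sqrt{\pi(\theta,y)}-\sqrt{\pi(\theta_0,y^0)}\big|\le\lambda\kappa\tau/2.$$

**Proof.** (i) *A direction of motion.* Given such $\theta$ and $h$, take the minimizer in (4.1) and compose it with $u\mapsto u/\lambda^2$. By homogeneity, the resulting function $s$ on $A(\lambda^2\mathbf 1)$ has norm at most $\lambda\kappa$ and satisfies

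$$\dot l_\theta(x)h+\sum_ja_j(x_j)\partial_jl_\theta(x)=S(x)\quad\text{for almost all }x\in[0,\lambda^2]^d.\tag{7.8}$$

Here $a_j(0)=0$ and $|a_j|\le\lambda^2\kappa$. Let $y$ be a grid with entries at most $\lambda+\lambda^2\kappa\tau$, which is less than $\lambda^2$. Consider the motion

$$\eta\mapsto\big(\theta+\eta h,\ (y_{ji}+\eta a_j(y_{ji}))_{j,i}\big).\tag{7.9}$$

Equal entries on an axis stay equal, so for small $\eta>0$ the second component is again a grid.

(ii) *Its speed.* As (7.8) holds only almost everywhere, we smooth. For small $\rho>0$, let $\phi_\rho$ be a smooth probability density with support in $(0,\rho)^d$. Put $l_\theta^\rho(x)=\int l_\theta(x+w)\phi_\rho(w)\,dw$. By (M2), this is continuously differentiable in $(\theta,x)$. Average (7.8) against $\phi_\rho$, and use the Hölder bound in (7.1) and $|\partial_jl_\theta|\le1$. At every grid point $x$ we obtain

$$h^\top\nabla_\theta l_\theta^\rho(x)+\sum_ja_j(x_j)\partial_jl_\theta^\rho(x)=S(x)+O(\sqrt\rho).$$

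Here and below, the constants depend only on $d,m,\lambda,\kappa$.

Define $\pi^\rho$ like $\pi$, with $l^\rho_\theta$ in place of $l_\theta$. Then $\pi^\rho=\pi+O(\rho)$. For each cell $E$, the derivative of $\pi_E^\rho$ along (7.9) at $\eta=0$ is $\int_Es\,d\Lambda_\theta+O(\sqrt\rho)$.

Put $\Phi_E=(\pi_E^\rho+\sqrt\rho)^{1/2}$. For small $\rho$, $\Phi_E^2\ge\pi_E+\sqrt\rho/2$. By the Cauchy–Schwarz inequality, the derivative of $\Phi_E$ is therefore at most $\frac12(\int_Es^2d\Lambda_\theta)^{1/2}+O(\rho^{1/4})$ in absolute value. The cells are disjoint, so the derivative of the vector $\Phi$ has norm strictly less than $\kappa_\rho:=\lambda\kappa/2+C\rho^{1/4}$, for a suitable $C$.

(iii) *Continuation.* Consider the triples $(t,\theta,y)$, with $t\in[0,\tau]$, $\theta\in\theta_0+tH$ and $y$ a grid, such that

$$\max_{j,i}|y_{ji}-y^0_{ji}|\le\lambda^2\kappa t,\qquad|\Phi(\theta,y)-\Phi(\theta_0,y^0)|\le\kappa_\rho t.$$

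They form a nonempty compact set. Take one with maximal $t$. If $t<\tau$, then (7.9) gives a triple with first entry $t+\eta$ for small $\eta>0$, by (ii) and because $tH+\eta H=(t+\eta)H$. So $t=\tau$. Finally, let $\rho\downarrow0$ along a sequence for which $(\theta,y)$ converges. $\square$

**Proof of Theorem 4.4.** Let $h=Vc$ and $\sigma^2=c^\top Vc$. For discrete laws, write $\operatorname{Aff}(P,P')=\sum_z\sqrt{P(z)P'(z)}$. We first find $\theta_n$ with $\sqrt k(\theta_n-\theta_0)\to h$ and

$$\liminf_{n\to\infty}\operatorname{Aff}(\Pi_{n,\theta_0},\Pi_{n,\theta_n})\ge e^{-\sigma^2/8}.\tag{7.10}$$

(i) *Choice of the grids.* Fix $\delta>0$. Take $\lambda=1+\delta$, $\kappa^2=\sigma^2+\delta$, $\tau=k^{-1/2}$, $m=k^3$ and $y^0_{ji}=\lambda i/m$. Let $H$ be the closed ball of radius $\delta$ around $h$. For $\theta$ near $\theta_0$, continuity and Proposition 4.1(ii) give $V(\theta)c\in H$ and $I_\theta(V(\theta)c)\le\kappa^2$. So for large $n$, Lemma 7.3 provides $\theta_n$ and $y$.

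If $V$ is invertible and $h_n\to h$ is prescribed, use $H=\{h_n\}$ instead. This is allowed because $I_\theta(h_n)=h_n^\top V(\theta)^{-1}h_n$, and it gives $\theta_n=\theta_0+h_n/\sqrt k$.

(ii) *Affinity of the labels.* Label each observation by the indices of the intervals containing the coordinates of $Y_i$. Use the grid $y^0$ under $\theta_0$ and the grid $y$ under $\theta_n$. Let $P$ and $P'$ be the two laws of the array of labels.

For Pareto copulas, the cell probabilities are $(k/n)\pi$. By Lemma 7.3 and the triangle inequality, the total masses of the two vectors $\pi$ differ by $O(k^{-1/2})$. So the one remaining label adds $O(k/n^2)=o(1/n)$ to the squared Hellinger distance for one observation. Hence

$$\operatorname{Aff}(P,P')\ge\Big(1-\frac{\lambda^2\kappa^2+o(1)}{8n}\Big)^n=e^{-\lambda^2\kappa^2/8}+o(1).$$

For extreme value copulas, label the variables $-(n/k)\log(1-U_{ij})$ instead. The label of an observation is then a fixed function of independent Poisson cell counts with means $(k/n)\pi$. The counts of all $n$ observations have affinity $\exp\{-\frac k2|\sqrt{\pi(\theta_n,y)}-\sqrt{\pi(\theta_0,y^0)}|^2\}$. Passing to a function does not decrease affinity, so the same lower bound holds.

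(iii) *From labels to ranks.* Let $G$ be the set of label arrays such that, in every coordinate, the bounded intervals contain at most one observation each and at least $k$ together. On $G$, the tail ranks are a function of the labels, the same function for both grids. Moreover, $P(G^c)\le dm(\lambda k/m)^2+o(1)\to0$, since $\lambda>1$. By the Cauchy–Schwarz inequality,

$$\operatorname{Aff}(\Pi_{n,\theta_0},\Pi_{n,\theta_n})\ge\sum_{z\in G}\sqrt{P(z)P'(z)}\ge\operatorname{Aff}(P,P')-\sqrt{P(G^c)}.$$

Letting $\delta$ tend to zero slowly with $n$ proves (7.10).

(iv) *The likelihood ratio.* Write $\Pi=\Pi_{n,\theta_0}$, $\Pi'=\Pi_{n,\theta_n}$ and $Z_n=c^\top\sqrt k(\hat\theta_n-\theta_0)-\sigma^2/2$, a function of $\mathcal R_n$. The bias $\beta_n$ is eventually zero for Pareto copulas and is $O(k^{3/2}/n)$ for extreme value copulas. So by Theorem 4.2, $Z_n$ converges in law to $N(-\sigma^2/2,\sigma^2)$ under $\Pi$ and to $N(\sigma^2/2,\sigma^2)$ under $\Pi'$.

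Let $W=\exp\{((Z_n\wedge M)\vee(-M))/2\}$. Then

$$\mathbb E_\Pi\Big[W\Big(1-W^{-1}\sqrt{d\Pi'/d\Pi}\Big)^2\Big]\le\mathbb E_\Pi W+\mathbb E_{\Pi'}W^{-1}-2\operatorname{Aff}(\Pi,\Pi').$$

As $n\to\infty$ and then $M\to\infty$, both expectations on the right tend to $e^{-\sigma^2/8}$. By (7.10), the left-hand side tends to zero. On $\{|Z_n|\le M_0\}$ with $M_0\le M$, we have $W=e^{Z_n/2}\ge e^{-M_0/2}$. Since $Z_n$ is tight, $e^{-Z_n}d\Pi'/d\Pi\to1$ in $\Pi$-probability. This is (4.3). $\square$

**Proof of Corollary 4.5.** By (4.3) and Theorem 4.2, the experiments are locally asymptotically normal on $\operatorname{ran}V$, with inner product $h^\top V^+h'$. The derivative of the parameter is the inclusion into $\mathbb R^p$. Its adjoint maps $c$ to $Vc$, of squared norm $c^\top Vc$. Statements (i) and (ii) are then the convolution and minimax theorems, [16], Theorems 3.11.2 and 3.11.5. The last assertion follows from (4.3) and Le Cam's third lemma. $\square$

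**Proof of Proposition 5.1.** The measure $\Lambda_b$ is the sum over $i$ of the images of Lebesgue measure under $z\mapsto(z/b_{ij})_j$. These $r$ rays are distinct, so $l_b$ determines the rows of $b$ up to order, even among nonnegative $r\times d$ matrices. Compactness then gives (M1).

Let $j(i)$ be the index maximizing $b_{ij}x_j$. Then $\dot l_b(x)h=\sum_ih_{ij(i)}x_{j(i)}$ almost everywhere. Replacing $b$ by a nearby $b'$ alters the indices on a set of measure $O(|b-b'|)$. So $b\mapsto l_b$ is continuously differentiable in $L^2(Q)$, with a locally $\frac12$-Hölder derivative.

Write $s_i(z)$ for the restriction of $s$ to ray $i$, and put

$$E_{ij}(t)=\int_0^{b_{ij}t}s_i(z)\,dz-b_{ij}a_j(t)-h_{ij}t.$$

Then $\sum_iE_{ij}=0$, and $(Ts-\dot lh)(x)=\sum_iE_{ij(i)}(x_{j(i)})$ by (7.1). So $Ts=\dot lh$ if all $E_{ij}$ vanish on $[0,1]$.

Conversely, let $Ts=\dot lh$. Fix $j\ne j'$, order the rows by decreasing $b_{ij}/b_{ij'}$, and take the other coordinates of $x$ small. For $1\le m<r$ we obtain

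$$\sum_{i\le m}E_{ij}(x_j)+\sum_{i>m}E_{ij'}(x_{j'})=0\quad\text{whenever}\quad\frac{b_{m+1,j}}{b_{m+1,j'}}<\frac{x_{j'}}{x_j}<\frac{b_{mj}}{b_{mj'}}.$$

The first sum is thus locally constant on the projection of this sector of $(0,1)^2$, which is an interval with left endpoint 0. Hence it vanishes there, and all $E_{ij}$ vanish near 0. If $d=r=2$, the sector contains the diagonal, and they vanish on all of $[0,1]$.

By differentiation, all $E_{ij}$ vanish on $[0,t_0]$ if and only if, for each $j$ and almost all $t<t_0$,

$$s_i(b_{ij}t)-h_{ij}/b_{ij}\quad\text{does not depend on }i.\tag{7.11}$$

For $s=0$, this and the zero column sums force $h=0$, which completes (M2). If (5.1) holds, then $s_i(z)=\kappa\log z+\mu_i$ satisfies (7.11) on $(0,1)$, so $I(h)<\infty$.

Now let $I(h)<\infty$. For a matrix $z$, write $\Delta_{ij}z=z_{ij}-z_{i1}-z_{1j}+z_{11}$. Put $t_{ij}=\Delta_{ij}(\log b)$ and $c_{ij}=\Delta_{ij}(h/b)$, with entrywise operations, and let $\phi(v)=s_1(e^v)$. By (7.11) for columns $j$ and 1,

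$$\phi(v+t_{ij})-\phi(v)=c_{ij}\quad\text{for almost all sufficiently negative }v.$$

Integrate this identity from $v$ to $v+t_{22}$, and the one for $(2,2)$ from $v$ to $v+t_{ij}$. The left-hand sides agree, so $c_{ij}t_{22}=c_{22}t_{ij}$. Since $t_{22}\ne0$, this is (5.1) with $\kappa=c_{22}/t_{22}$.

The right-hand sides of (5.1) form a space of dimension $r+d$. The column sums impose $d$ independent constraints, which leaves dimension $r$. $\square$

**Proof of Proposition 5.2.** Use the parameters $\log(p_j/q_j)$, with direction $h=(h_1,h_2)$. By (7.11), $I(h)$ is the minimum of $\int_0^{p_1}s_1^2+\int_0^{q_2}s_2^2$ subject to

$$s_2(zq_1/p_1)=s_1(z)-h_1\quad(z\le p_1),\qquad s_1(zp_2/q_2)=s_2(z)+h_2\quad(z\le q_2).$$

Thus $s_1$ is free on $(p_2,p_1]$ and $s_2$ is free on $(q_1,q_2]$. The successive images of these two intervals under the two maps partition both domains. Two steps multiply lengths by $\varrho=q_1p_2/(p_1q_2)=1-\delta/(p_1q_2)$.

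The first interval and its images have total length $q_2$. Under normalized Lebesgue measure on them, $s$ is distributed as

$$s_1(Z)-h_1J-(h_1-h_2)N.$$

Here $Z,J,N$ are independent, $Z$ is uniform on $(p_2,p_1]$, $J$ is Bernoulli$(q_1)$, and $\mathbb P(N=i)=(1-\varrho)\varrho^i$ for $i\ge0$. For the second interval, the total length is $p_1$ and the expression is $s_2(Z)+h_2J-(h_1-h_2)N$, with $Z$ uniform on $(q_1,q_2]$ and $J$ Bernoulli$(p_2)$.

The minimum is attained when the free values are the constants that centre these variables. Since $\operatorname{Var}N=p_1q_1p_2q_2/\delta^2$,

$$I(h)=p_1q_2\Big\{q_1h_1^2+p_2h_2^2+\frac{(1+\delta)q_1p_2}{\delta^2}(h_1-h_2)^2\Big\}.$$

Inverting this form, using $q_1+p_2=1-\delta$, and multiplying on both sides by $\operatorname{diag}(p_1q_1,p_2q_2)$ gives $V$.

For $h\ne0$, the optimal $s_1$ is a step function with infinitely many jumps. Indeed, it is unbounded if $h_1\ne h_2$, and it alternates between $h_1q_1$ and $h_1q_2$ if $h_1=h_2$. But $\psi_g$ is continuous. So $c^\top(\psi_g-\psi)\ne0$ in $L^2(\Lambda)$ for every $c\ne0$, and Proposition 4.1(i) applies.

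For point evaluations, the identity $T(c^\top\psi)=\dot lVc$ holds at the points in question, by continuity. So the decomposition in Proposition 4.1(i) remains valid. The analogue of $\psi_g$ has only finitely many jumps on each ray, and the conclusion follows in the same way. $\square$

**Proof of Proposition 6.1.** For $x\in(0,1)^d$, $f_{\theta,x}$ depends on $u$ only through $u\wedge\mathbf 1$. By conditioning, we may restrict (4.1) to such functions $s$. If $T_\theta s=\dot l_\theta h$, then $a\in\mathcal A$ and, by (7.1), $S$ equals

$$S^*(x):=\dot l_\theta(x)h+\sum_ja_j(x_j)\partial_jl_\theta(x).$$

Differentiating on each face gives $s=\partial_JS^*/\partial_Jl_\theta=\sigma_{\theta,h,a}$.

Conversely, take any $a\in\mathcal A$ and let $s=\sigma_{\theta,h,a}$. By (6.1), locally uniformly in $\theta$,

$$|s(u)|\le C\sum_j\big\{1+|\log u_j|+|a_j(u_j)|/u_j+|a_j'(u_j)|1\{u_j<1\}\big\}.\tag{7.12}$$

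Each summand is in $L^2(0,1)$, by Hardy's inequality. The margins of $\bar\Lambda_\theta$ are Lebesgue measure plus an atom of mass at most $d$ at 1. So $s\in L^2(\bar\Lambda_\theta)$.

Integrating over the faces gives $S(\mathbf 1)-S(x)=S^*(\mathbf 1)-S^*(x)$ on $(0,1)^d$. Both $S(t\mathbf 1)$ and $S^*(t\mathbf 1)$ vanish as $t\downarrow0$, so $S=S^*$.

It remains to check that $S(x_je_j)=a_j(x_j)$. Let $x_i\downarrow0$ for all $i\ne j$. Then $a_i(x_i)\to0$, and $\partial_jl_\theta(x)\to1$ by convexity. The case $a=0$ and the Hölder bound in (7.1) show that $\dot l_\theta(x)h$ converges locally uniformly in $\theta$. Its limit is therefore the derivative of $l_\theta(x_je_j)=x_j$ with respect to $\theta$, which is zero. Hence $S(x_je_j)=a_j(x_j)$ and $T_\theta s=\dot l_\theta h$. By Proposition 4.1(ii), this proves invertibility and the formula.

For fixed $h$ and $a$, the score is pointwise continuous in $\theta$. The density of $\bar\Lambda_\theta$ is continuous in $L^1$, by Scheffé's lemma, and (7.12) makes the squared scores uniformly integrable. So $\int\sigma_{\theta,h,a}^2d\bar\Lambda_\theta$ is continuous, and its infimum $h^\top V(\theta)^{-1}h$ is upper semicontinuous. It is also the supremum of the continuous functions $h^\top V_\varepsilon(\theta)^{-1}h$, and is therefore continuous. $\square$
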